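\documentclass[a4paper,english]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defeq}{\triangleq}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Kh}{\widehat{\mathsf{K}}}
\newcommand{\Kop}{\widetilde{\mathsf{K}}^{op}}
\newcommand{\cpoj}{\ensuremath{\omega\textsf{-Cpo}^{\vee}}}
\newcommand{\id}{\mathit{id}}
\newcommand{\down}{{\downarrow}}

\begin{document}

\title{Weak behavioural equivalences\\ via closed morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Brengos, Miculan and Peressotti
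that weak behavioural morphisms, defined by saturation in a category of
lax presheaves, are characterised by a recursive equation. The proof has
the same hypotheses as the original. It constructs the saturation from a
single induction rule, and it uses no distributive law, no adjunction and
no comparison of approximant chains. We then recover their results on the
double arrow construction and on strong bisimulation. Their further claim
that all left distributive embeddings yield the same saturation fails for
a Markov chain with three states, and we determine exactly when it holds.
\end{abstract}

\section{Introduction}

In the theory of coalgebras, a system with unobservable moves can be
presented as a map $X\to TX$ whose type $T$ is a monad \cite{b15}. Such a
system is an endomorphism $\alpha$ of the Kleisli category of $T$, and the
hom-sets of this category usually carry an order. For labelled transition
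systems, Milner's weak bisimulation is then strong bisimulation on the
reflexive and transitive closure of $\alpha$. Probabilistic and weighted
systems need a different treatment: their weak transitions solve a
recursive equation that depends on the partition being tested
\cite{bh97,mp13,gp14}.

Brengos, Miculan and Peressotti \cite{bmp} reconciled the two approaches.
They embed an order enriched category $\K$ into a category of lax
presheaves, take the free monad $\widehat\alpha^\ast$ over the image of
$\alpha$, and come back to $\K$ by a projection $\Theta$. Their main
theorem \cite[Thm.~3.16]{bmp} says that the resulting weak behavioural
morphisms $i$ are those for which the least solution of
$x=i\vee x\circ\alpha$ factors through $i$. To prove it, they show that
the larger category is suitably enriched and left distributive, expand the
free monad as the supremum of a chain, move this chain across an
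adjunction, and match it with a second chain that approximates the least
solution.

In this paper we argue in the opposite direction: we start from the least
solutions and check that they form the free monad. Call a morphism $x$
\emph{closed} if $x\circ\alpha\le x$. The least solution of
$x=f\vee x\circ\alpha$ is the least closed morphism above $f$, and each
clause in the definition of the free monad follows by pointing at one
closed morphism. The theorem is then obtained by evaluating this monad
at~$i$.

Closed morphisms also explain the r\^ole of the embedding. According to
\cite[Thm.~3.19]{bmp}, any other left distributive embedding would give
the same notion. This statement needs an additional hypothesis. We give
sharp bounds on what an embedding can produce, and an example where the
two bounds define different weak behavioural morphisms. The main theorem
is not affected.

\paragraph{Synopsis}
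Section~\ref{sec:prelim} fixes the definitions. The whole proof of the
main theorem is in Section~\ref{sec:main}; the rest of
Section~\ref{sec:closed} treats the accompanying results and is not needed
for it. Examples are in Section~\ref{sec:examples}, and earlier work is
discussed in Section~\ref{sec:concl}. The only result we use without proof
is Kleene's fixed point theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Order enriched categories}

An \emph{$\omega$-cpo} is a poset in which every ascending $\omega$-chain
has a supremum; no least element is required. A map of $\omega$-cpos is
\emph{continuous} if it is monotone and preserves these suprema.

\begin{theorem}[Kleene; see {\cite[Ch.~5]{winskel}}]\label{thm:kleene}
Let $F$ be a continuous endomap of an $\omega$-cpo and let $p\le F(p)$.
Then $\bigvee_n F^n(p)$ is a fixed point of $F$, and it lies below every
$x\ge p$ with $F(x)\le x$.
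\end{theorem}
This is the usual statement for $\omega$-cpos with a least element,
applied to $\{x\mid x\ge p\}$.

A category is \emph{\cpoj-enriched} if its hom-sets are $\omega$-cpos with
binary joins and composition is continuous in each argument. It is
\emph{left distributive} if every map $k\circ(-)$ preserves binary joins,
and \emph{right distributive} if every map $(-)\circ k$ does. Neither
property is assumed unless we say so.

In a category with ordered hom-sets and monotone composition, a
\emph{monad} is an endomorphism $\sigma$ with $\id\le\sigma$ and
$\sigma\circ\sigma\le\sigma$. The least monad above an endomorphism
$\alpha$, if there is one, is the \emph{free monad} $\alpha^\ast$.

\subsection{Weak behavioural morphisms}

The following definitions are from \cite[\S3]{bmp}. Let $\K$ be a small
\cpoj-enriched category and let $J$ be a subcategory containing every
object. Typically $\K$ is a full subcategory of a Kleisli category and $J$
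consists of the maps of the base category.

Saturation takes place in $\Kop$, the opposite of the category of lax
functors $\K\to\cpoj$ and oplax transformations. Only the representables
$\widehat X=\K(X,-)$ occur in the definition, so we spell out the full
subcategory $\Kh$ of $\Kop$ that they span. A morphism
$\phi\colon\widehat X\to\widehat Y$ of $\Kh$ is a family of continuous
maps $\phi_Z\colon\K(Y,Z)\to\K(X,Z)$, one for each object $Z$, that is
\emph{oplax}. Omitting subscripts, this means that
\[
  \phi(g\circ f)\le g\circ\phi(f)
  \qquad\text{for all } f\colon Y\to Z,\ g\colon Z\to Z'.
\]
The order is pointwise. Since we are in the opposite category, composition
is given by $(\psi\circ\phi)(f)=\phi(\psi(f))$. For $h\colon X\to Y$ and
$\phi\colon\widehat X\to\widehat Y$, the embedding
$\widehat h\colon\widehat X\to\widehat Y$ and the projection
$\Theta(\phi)\colon X\to Y$ are
\[
  \widehat h(f)\defeq f\circ h,
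  \qquad
  \Theta(\phi)\defeq\phi(\id_Y).
\]

\begin{definition}[Weak behavioural morphism]\label{def:wbm}
Let $\alpha\colon X\to X$ be in $\K$. We call $i\colon X\to Y$ in $J$ a
\emph{weak behavioural morphism} for $\alpha$ if some $\beta\colon Y\to Y$
in $\K$ satisfies
\begin{equation}\tag{W}\label{eq:W}
  \Theta(\widehat i\circ\widehat\alpha^\ast)
  =\Theta(\widehat\beta\circ\widehat i).
\end{equation}
Kernel pairs in $J$ of such morphisms are called \emph{weak behavioural
equivalences}.
\end{definition}

\section{Weak behavioural equivalence via closed morphisms}
\label{sec:closed}

\subsection{Saturation and recursive equations}\label{sec:main}

Fix $\alpha\colon X\to X$ in $\K$. We say that $x\colon X\to Y$ is
\emph{closed} (for $\alpha$) if $x\circ\alpha\le x$.

\begin{lemma}\label{lem:ind}
For each $f\colon X\to Y$, the equation $x=f\vee x\circ\alpha$ has a least
solution $\alpha^\ast_f$. It is closed, it lies above $f$, and
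\begin{equation}\tag{Ind}\label{eq:ind}
  x\text{ is closed and } f\le x \implies \alpha^\ast_f\le x .
\end{equation}
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:kleene} to the continuous map
$F(x)=f\vee x\circ\alpha$ and to $p=f$. The inequality $F(x)\le x$ says
exactly that $x$ is closed and above $f$.
\end{proof}

We can now prove the main theorem, including the existence of the free
monad used in Definition~\ref{def:wbm}.

\begin{theorem}[{\cite[Thms.~3.9 and 3.16]{bmp}}]\label{thm:main}
Let $\K$ be a small \cpoj-enriched category and let $\alpha\colon X\to X$
be in $\K$. The free monad $\widehat\alpha^\ast$ exists, and for every
$f\colon X\to Y$
\[
  \Theta(\widehat f\circ\widehat\alpha^\ast)
  =\widehat\alpha^\ast(f)=\alpha^\ast_f .
\]
A map $i\colon X\to Y$ of $J$ is a weak behavioural morphism for $\alpha$
exactly when $\alpha^\ast_i=\beta\circ i$ for some $\beta\colon Y\to Y$
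in $\K$.
\end{theorem}
\begin{proof}
Put $c(f)\defeq\alpha^\ast_f$. We check that $c$ is the free monad over
$\widehat\alpha$, using \eqref{eq:ind} once in each step.
\begin{enumerate}[label=(\roman*)]
\item \emph{Monotone.} If $f\le f'$, then $c(f')$ is closed and above $f$,
  so $c(f)\le c(f')$.
\item \emph{Continuous.} For an ascending chain $(f_n)$, the morphism
  $\bigvee_n c(f_n)$ is above $\bigvee_n f_n$, and it is closed because
  $(-)\circ\alpha$ is continuous. So
  $c(\bigvee_n f_n)\le\bigvee_n c(f_n)$, and (i) gives equality.
\item \emph{Oplax.} The morphism $g\circ c(f)$ is closed and above
  $g\circ f$, so $c(g\circ f)\le g\circ c(f)$.
\item \emph{A monad above $\widehat\alpha$.} Since $c(f)$ is closed,
  $c(c(f))\le c(f)$. Also $f\le c(f)$, and hence
  $f\circ\alpha\le c(f)\circ\alpha\le c(f)$.
\item \emph{The least one.} Let $\sigma\ge\widehat\alpha$ be a monad. Then
  $\sigma(f)$ is above $f$, and it is closed because
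  $\sigma(f)\circ\alpha=\widehat\alpha(\sigma(f))\le\sigma(\sigma(f))\le\sigma(f)$.
  So $c(f)\le\sigma(f)$.
\end{enumerate}
Thus $\widehat\alpha^\ast=c$. By definition
$\Theta(\widehat f\circ\phi)=\phi(\id\circ f)=\phi(f)$ for every $\phi$.
This gives the displayed formula and turns \eqref{eq:W} into
$\alpha^\ast_i=\beta\circ i$.
\end{proof}

\begin{remark}
The proof in \cite{bmp} rests on four earlier results of that paper: the
enrichment and left distributivity of $\Kop$ (Thm.~3.3), the adjunction
$\Theta\dashv\widehat{(-)}$ (Thm.~3.5), the formula
$\bigvee_n(\id\vee\alpha)^n$ for free monads (Prop.~3.7), and the
agreement of two chains of approximants (Lem.~3.8). The last takes two
inductions, and the theorem itself takes a third. None of these is used or
reproved above. The two proofs share only the appeal to Kleene's theorem,
which is needed to define $\alpha^\ast_f$. After Lemma~\ref{lem:ind} we
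form no binary join and no sequence of iterates.
\end{remark}

\subsection{Double arrows and strong behavioural morphisms}
\label{sec:double}

Distributive laws become useful when least solutions have to be moved
between hom-sets. The two results of \cite{bmp} of this kind follow from
the standard transfer principle for least fixed points. Smallness is
needed in this subsection only to speak of weak behavioural morphisms.

\begin{lemma}\label{lem:transfer}
Let $\alpha\colon X\to X$ and $\gamma\colon W\to W$ be in $\K$. Suppose
that $h\colon\K(X,Y)\to\K(W,Z)$ is continuous, preserves binary joins, and
satisfies $h(x\circ\alpha)=h(x)\circ\gamma$ for all $x$. Then
$h(\alpha^\ast_f)=\gamma^\ast_{h(f)}$.
\end{lemma}
\begin{proof}
We have $h(f\vee x\circ\alpha)=h(f)\vee h(x)\circ\gamma$. So $h$ sends the
Kleene chain of $\alpha^\ast_f$ term by term to that of
$\gamma^\ast_{h(f)}$, and it preserves the supremum.
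\end{proof}

A category is said to \emph{admit saturation} if it has all free monads
and $f\circ\alpha\le\beta\circ f$ always implies
$f\circ\alpha^\ast\le\beta^\ast\circ f$.

\begin{corollary}[{\cite[Thms.~3.12 and 3.20]{bmp}}]\label{cor:ld}
If $\K$ is left distributive, then it admits saturation and
$\alpha^\ast_f=f\circ\alpha^\ast$ for all $\alpha$ and $f$. In particular,
$i$ in $J$ is a weak behavioural morphism for $\alpha$ exactly when
$i\circ\alpha^\ast=\beta\circ i$ for some $\beta$.
\end{corollary}
\begin{proof}
Let $s=\alpha^\ast_{\id}$. Lemma~\ref{lem:transfer} with $h=f\circ(-)$
gives $f\circ s=\alpha^\ast_f$. Hence $s\circ s=\alpha^\ast_s\le s$. Also
$\id\le s$ and $\alpha\le s\circ\alpha\le s$. Any monad above $\alpha$ is
closed and above $\id$, hence above $s$. So $s=\alpha^\ast$.

If $f\circ\alpha\le\beta\circ f$, then
$\beta^\ast\circ f\circ\alpha\le\beta^\ast\circ\beta\circ f\le\beta^\ast\circ f$.
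So $\beta^\ast\circ f$ is closed and above $f$, and \eqref{eq:ind} gives
$f\circ\alpha^\ast\le\beta^\ast\circ f$. The last claim follows from
Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}[{\cite[Thm.~3.23]{bmp}}]\label{cor:strong}
Let $i\colon X\to Y$ in $J$ be a strong behavioural morphism for $\alpha$,
that is, $i\circ\alpha=\beta\circ i$ for some $\beta$. If $(-)\circ i$
preserves binary joins, then $i$ is a weak behavioural morphism for
$\alpha$.
\end{corollary}
\begin{proof}
The map $h=(-)\circ i$ satisfies $h(x\circ\beta)=h(x)\circ\alpha$. By
Lemma~\ref{lem:transfer}, $\beta^\ast_{\id}\circ i=\alpha^\ast_i$, and
Theorem~\ref{thm:main} applies.
\end{proof}

The paper \cite{bmp} ends by asking for natural categories that admit
saturation but are not left distributive. There is none among categories
with coproducts compatible with the order.

\begin{proposition}\label{prop:converse}
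Suppose that $\K$ has binary coproducts and that cotupling $[-,-]$ is
monotone. If $\K$ admits saturation, then it is left distributive.
\end{proposition}
\begin{proof}
Let $\iota_1,\iota_2\colon X\to X+X$ be the coprojections. Put
$\nabla=[\id,\id]$, $\alpha=[\iota_2,\iota_2]$ and
$d=\alpha^\ast\circ\iota_1$. Since $\alpha^\ast$ is above $\id$ and
$\alpha$, we have $\iota_1\le d$ and $\iota_2\le d$. Since
$\nabla\circ\alpha=\id\circ\nabla$, saturation gives
$\nabla\circ\alpha^\ast\le\nabla$, and so $\nabla\circ d\le\id$. Now take
$f,g\colon X\to Y$ and $k\colon Y\to Z$, and put
$u=k\circ f\vee k\circ g$. Then
\[
  u\le k\circ(f\vee g)\le k\circ[f,g]\circ d\le[u,u]\circ d
  =u\circ\nabla\circ d\le u.\qedhere
\]
\end{proof}

\subsection{Other left distributive embeddings}\label{sec:embeddings}

The next definition collects the hypotheses of \cite[Thm.~3.19]{bmp}.

\begin{definition}\label{def:embedding}
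A \emph{left distributive embedding} of $\K$ consists of a left
distributive \cpoj-enriched category $\K'$, a faithful order preserving
functor $E\colon\K\to\K'$, and a left adjoint $\Theta'$ to each map
$E\colon\K(X,Y)\to\K'(EX,EY)$, such that $\Theta'(Ef)=f$ for all $f$. We
write
\[
  S_E(\alpha,f)\defeq\Theta'(Ef\circ(E\alpha)^\ast).
\]
\end{definition}

That theorem asserts that $S_E(\alpha,f)=\alpha^\ast_f$ always. Its proof
lets $\Theta'$ commute with precomposition by $\alpha$, which the
hypotheses do not guarantee. What they do give is the following. Note that
hom-sets of $\K$ have all non-empty countable joins, as suprema of chains
of finite joins.

\begin{theorem}\label{thm:bounds}
Every left distributive embedding of $\K$ satisfies
\[
  \textstyle\bigvee_{n\ge0} f\circ\alpha^n\;\le\;S_E(\alpha,f)\;\le\;\alpha^\ast_f .
\]
The second inequality is an equality if
\begin{equation}\tag{N}\label{eq:N}
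  \Theta'(\phi\circ E\alpha)=\Theta'(\phi)\circ\alpha
  \qquad\text{for all }\phi\colon EX\to EY .
\end{equation}
Moreover, for each of the two bounds there is an embedding that attains it
for all $\alpha$ and $f$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:ld} in $\K'$, the morphism
$s=Ef\circ(E\alpha)^\ast$ is the least one above $Ef$ that is closed for
$E\alpha$. Hence $E(f\circ\alpha^n)\le s$ for all $n$. Since
$E(\alpha^\ast_f)$ is closed for $E\alpha$ and above $Ef$, we also have
$s\le E(\alpha^\ast_f)$. Applying $\Theta'$ gives both bounds. Under
\eqref{eq:N} we have
$\Theta'(s)\circ\alpha=\Theta'(s\circ E\alpha)\le\Theta'(s)$. So
$\Theta'(s)$ is closed and above $f$, and \eqref{eq:ind} gives equality.

\emph{Attaining the upper bound.} By Theorem~\ref{thm:main} it suffices to
see that $\Kh$, $\widehat{(-)}$ and $\Theta$ satisfy
Definition~\ref{def:embedding}. A non-empty countable pointwise join of
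morphisms $\phi^k$ is continuous, as joins commute with each other. It is
oplax, as $\phi^k(g\circ f)\le g\circ\bigvee_j\phi^j(f)$ for each $k$. The
formula $(\psi\circ\phi)(f)=\phi(\psi(f))$ shows that composition is
continuous in $\psi$ and preserves all these joins in $\phi$. So $\Kh$ is
\cpoj-enriched and left distributive. The assignment $\widehat{(-)}$ is an
order preserving functor, $\Theta$ is monotone, and
$\Theta(\widehat h)=h$. Finally,
$\phi(f)=\phi(f\circ\id)\le f\circ\Theta(\phi)$ says that
$\phi\le\widehat{\Theta(\phi)}$, so $\Theta\dashv\widehat{(-)}$.

\emph{Attaining the lower bound.} Let $\K'$ have the objects of $\K$. Its
morphisms $X\to Y$ are the down-closures $\down A$ of non-empty countable
sets $A\subseteq\K(X,Y)$, ordered by inclusion. Put
\[
  \down B\circ\down A\defeq\down\{b\circ a\mid b\in B,\ a\in A\},\qquad
  Ef\defeq\down\{f\},\qquad
  \Theta'(\down A)\defeq\textstyle\bigvee A .
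\]
Composition is well defined because composition in $\K$ is monotone. It is
associative, it has identities $E(\id)$, and it preserves non-empty
countable unions in each argument. So $\K'$ is \cpoj-enriched and left
distributive, and $E$ is an order preserving functor. We have
$\Theta'(Ef)=f$, and $\bigvee A\le f$ holds exactly when
$\down A\subseteq Ef$, so $\Theta'\dashv E$. The least monad above
$E\alpha$ is $\down\{\alpha^n\mid n\ge0\}$. Therefore
$S_E(\alpha,f)=\bigvee_n f\circ\alpha^n$.
\end{proof}

\begin{corollary}\label{cor:independent}
The morphism $S_E(\alpha,f)$ is the same for all left distributive
embeddings if and only if $\bigvee_n f\circ\alpha^n$ is closed. This is
always the case when $\K$ is right distributive.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:ind}, the two bounds agree exactly when the lower one is
closed. Under right distributivity $(-)\circ\alpha$ preserves non-empty
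countable joins, so
$(\bigvee_n f\circ\alpha^n)\circ\alpha=\bigvee_n f\circ\alpha^{n+1}\le\bigvee_n f\circ\alpha^n$.
\end{proof}

\section{Applications}\label{sec:examples}

We look at one class of systems where the two bounds agree and one where
they do not.

\subsection{Labelled transition systems}

Take as objects a set of carriers, and as morphisms $X\to Y$ the maps
$X\to\mathcal P((A+\{\tau\})\times Y)$, ordered by pointwise inclusion
\cite{b15}. A step of $g\circ f$ is a step of $f$ followed by a step of
$g$, where one of the two is labelled $\tau$ and the other supplies the
label. Composition preserves unions in each argument. By
Corollary~\ref{cor:independent}, every embedding yields
$\alpha^\ast_f=f\circ\bigcup_n\alpha^n$. The steps of $\bigcup_n\alpha^n$
come from the paths of $\alpha$ with at most one visible label, so they
are Milner's double arrows.

\subsection{Fully-probabilistic systems}

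It is enough to consider finite systems all of whose moves are silent. Let
$\K$ have one finite set of each cardinality as objects, and matrices
$X\times Y\to[0,\infty]$ as morphisms $X\to Y$. The order is entrywise,
and
\[
  \textstyle(g\circ f)(u,w)=\sum_v f(u,v)\cdot g(v,w),
  \qquad\text{where } 0\cdot\infty=0 .
\]
Sum and product on $[0,\infty]$ preserve suprema of ascending chains, so
$\K$ is \cpoj-enriched. Let $J$ consist of the $0$--$1$ matrices of
functions.

\begin{proposition}\label{prop:counter}
In this category, the class of weak behavioural morphisms depends on the
left distributive embedding used in \eqref{eq:W}.
\end{proposition}
\begin{proof}
Consider the following Markov chain $\alpha$ on states $p,q,r$, and the
map $i$ that identifies $p$ with $q$:
\[
  \alpha=\begin{pmatrix}0&\frac12&\frac12\\0&0&1\\0&1&0\end{pmatrix},
  \qquad
  i=\begin{pmatrix}1&0\\1&0\\0&1\end{pmatrix}.
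\]
If $x$ has rows $x_p,x_q,x_r$, then $x\circ\alpha$ has rows
$\frac12(x_q+x_r),\,x_r,\,x_q$. A closed $x\ge i$ therefore has
$x_q=x_r\ge(1,1)$, and then $x_p\ge(1,1)$. The matrix with all entries $1$
is itself closed. On the other hand, rows $q$ and $r$ of $i\circ\alpha^n$
are $(1,0)$ and $(0,1)$ in some order, so row $p$ is $(\frac12,\frac12)$
for every $n\ge1$. Thus
\[
  \alpha^\ast_i=\begin{pmatrix}1&1\\1&1\\1&1\end{pmatrix},
  \qquad
  \bigvee_n i\circ\alpha^n=\begin{pmatrix}1&\frac12\\1&1\\1&1\end{pmatrix}.
\]
For any embedding, \eqref{eq:W} reads $S_E(\alpha,i)=\beta\circ i$. A
matrix has the form $\beta\circ i$ exactly when its rows $p$ and $q$
agree. This holds for the first matrix and fails for the second, and both
are values of $S_E(\alpha,i)$ by Theorem~\ref{thm:bounds}.
\end{proof}

The first matrix records the probability of ever reaching a class. The
second records the largest probability of being in that class at a fixed
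time.

\section{Conclusions}\label{sec:concl}

The saturation $\widehat\alpha^\ast$ sends each morphism to the least
closed morphism above it. Verifying this directly proves that saturation
and recursive equations define the same weak behavioural morphisms, and
hence the same weak behavioural equivalences. Left distributivity of the
larger category plays no part in the argument, and by
Proposition~\ref{prop:counter} it would not be sufficient, even together
with the adjunction.

\paragraph{Related work}
The framework, and the statements of Theorem~\ref{thm:main} and
Corollaries~\ref{cor:ld} and~\ref{cor:strong}, are due to Brengos, Miculan
and Peressotti \cite{bmp}. Theirs is the closest earlier proof, and we
know of no shorter published one. Brengos \cite{blax} extends the
construction to lax functors, again by way of a locally reflective
embedding into a left distributive category. Brengos and Peressotti
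\cite{bp19} develop that extension for timed systems. Goncharov and
Pattinson \cite{gp14} take the recursive equations as the definition. For
monads on sets they prove commutation lemmas that correspond to our two
uses of Lemma~\ref{lem:transfer}.

The tools we use are classical. Rule \eqref{eq:ind} is Park's fixed point
induction \cite{park}, in the form familiar from Kleene algebra
\cite{kozen}; M\"oller \cite{moller} studies such rules when one
distributive law is missing. Steps (iv) and (v) in the proof of
Theorem~\ref{thm:main} are the order-theoretic case of the fact that the
monad of free algebras of an endofunctor is its free monad \cite{kelly}.
For Markov chains, closed morphisms are families of superharmonic
functions, and \eqref{eq:ind} is the well-known minimality of hitting
probabilities \cite[\S1.3]{norris}. The category of down-sets in
Theorem~\ref{thm:bounds} is a countable variant of the free quantaloid
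construction \cite{rosenthal}. Our contribution is to notice that the
free-algebra argument proves the main theorem by itself, together with
Proposition~\ref{prop:converse} and the correction to
\cite[Thm.~3.19]{bmp}.

\paragraph{Final remarks and open questions}
Proposition~\ref{prop:converse} covers every Kleisli category over sets
whose enrichment is pointwise. It does not cover categories that lack
coproducts or monotone cotupling, and for these we leave open the question
of natural examples with saturation but without left distributivity.

\end{document}
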